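\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmrk}{Remark}[section]
\newenvironment{prf}{{\em Proof:}}{\hfill{$\Box$}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pf}{\mathbb{P}}
\newcommand{\Omg}{\Omega}
\newcommand{\prt}{\partial}
\newcommand{\nbl}{\nabla}
\newcommand{\tht}{\theta}
\newcommand{\gm}{\gamma}
\newcommand{\sg}{\sigma}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{\bf Non-uniqueness of Finite Energy Solutions to the 2D Vlasov-Navier-Stokes Equations in Every Non-convex Bounded Domain}
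\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the unforced 2D Vlasov-Navier-Stokes equations in a smooth bounded
domain, with no slip for the fluid and absorption for the particles. We prove
that finite energy weak solutions fail to be unique as soon as the domain is not
convex. For any $k$, we construct two solutions issuing from a fluid at rest and
from the same bounded particle distribution, whose velocity moments up to order
$k$ are arbitrarily small. Both solutions satisfy the energy inequality, and both
fluid velocities are strong solutions. The mechanism is a feedback between the
fluid and fast particles grazing the wall. It is controlled by time-integrated
estimates for the dyadic spectral blocks of the Stokes operator.\\

{\bf Keywords:} Vlasov-Navier-Stokes equations, absorbing boundary,
non-uniqueness, grazing trajectories, spectral decomposition.
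\end{abstract}

\section{Introduction}
\label{s:intro}

Let $\Omg\subset\R^2$ be a bounded connected open set with $C^\infty$ boundary
and outward normal $n$. A thin spray suspended in a viscous incompressible fluid
which fills $\Omg$ is governed by the Vlasov-Navier-Stokes equations
\begin{equation}
\label{e:u}
 \prt_t u-\Delta u+u\cdot\nbl u+\nbl p=F:=\int_{\R^2}(v-u)f\,dv,\qquad
 \nbl\cdot u=0,
\end{equation}
\begin{equation}
\label{e:f}
 \prt_t f+v\cdot\nbl_xf+\nbl_v\cdot\big((u-v)f\big)=0.
\end{equation}
Here $u(t,x)$ and $p(t,x)$ are the velocity and pressure of the fluid, and
$f(t,x,v)\gs0$ is the distribution of the particles. The fluid adheres to the
wall, and a particle reaching the wall is removed:
\begin{equation}
\label{e:bc}
 u=0\ \text{ on }\prt\Omg,\qquad f=0\ \text{ for }x\in\prt\Omg,\ v\cdot n<0.
\end{equation}
The natural initial conditions are
\begin{equation}
\label{e:ic}
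 (u,f)\big|_{t=0}=(u_0,f_0),\qquad u_0\in L^2,\quad 0\ls f_0\in L^\infty,\quad
 (1+|v|^2)f_0\in L^1.
\end{equation}

The existence theory for such data parallels that of Leray. Global weak solutions
were obtained in \cite{AB} for a bounded domain, in \cite{BDGM} for the torus,
and in \cite{BGM} for moving domains with absorption. Their long-time behavior in
the presence of absorbing walls is studied in \cite{EHM} and \cite{GHM}.

Since Leray solutions of the 2D Navier-Stokes equations are unique, one expects
the same of \eqref{e:u}-\eqref{e:ic}. The closest result is due to Han-Kwan,
Miot, Moussa and Moyano \cite{HMMM}. They prove uniqueness on $\R^2$ and $\T^2$
under an additional pointwise decay condition, which holds for instance if
$f_0\ls C(1+|v|)^{-q}$ with $q>4$. See also \cite{Yu} for specular reflection,
and \cite{HMMM3} for dimension three. In the opposite direction, Li \cite{Li}
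has recently obtained non-uniqueness on the torus, in a class where $u$ need only
lie in $L^2_{t,x}\cap L^1_tL^\infty_x$ and $f$ has compact support in $v$. By
\cite{HMMM}, in dimension two this takes place outside the energy class. To our
knowledge, it has been open whether the finite energy solutions of
\eqref{e:u}-\eqref{e:ic} are unique.

In this article we show that they are {\em not}, in {\em every non-convex}
domain. The result is Theorem~\ref{t:main}. It provides two solutions with
$u_0=0$ and the same $f_0$, whose total masses differ at every time in an
interval $(0,T]$. There is no external force, the energy inequality holds, and
both fluid velocities belong to $C([0,T];H^1)\cap L^2(0,T;H^2)$. Moreover, any
prescribed number of moments of $f_0$ can be finite and small. Hence no moment
condition of a fixed order restores uniqueness. As far as we know, this is the
first example of non-uniqueness for the 2D system within the energy class.

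The construction is suggested by a count of sizes. Take particles of speed about
$R\gg1$, with $f_0\approx K$, aimed at a concave part of the wall so that they
would hit it by a margin $\delta$. Their mass is about $K\delta R^2$. If they
miss the wall, they drag the fluid for a further time $1/R$ and give it an extra
velocity of size $K\delta R^2$. During a time $1/R$, such a velocity displaces a
particle by about $K\delta$. For large $K$ this exceeds the margin, at every
speed. So the survival of faster particles can cause the survival of slower ones,
in a chain which starts at $t=0$. We take $\delta=R^{-\gm}$. In our first
solution all the particles are absorbed at the concave arc, and in the second
they all get past it. That grazing trajectories create singularities in kinetic
equations is well known \cite{Guo,Kim}. That an instability on all small time
scales can destroy uniqueness is the principle behind \cite{JS} and \cite{ABC}.

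Two things have to be proved. The first is that the extra flow pushes the
incoming particles {\em away from} the wall. The second is that all the other
effects are smaller. This requires an $L^1_tL^\infty_x$ bound for a Stokes flow
whose force has the right size only in norms as weak as $L^1_x$. For this we use
the key idea of Ju's paper \cite{Ju} on the Boussinesq equations without
diffusivity, which has an antecedent on the whole space in \cite{CL}. One splits
the velocity into dyadic spectral blocks of the Stokes operator and integrates
each block in time {\em before} summing. In our setting this costs only a
logarithm.

Section~\ref{s:pre} contains the notations and the spectral estimates.
Section~\ref{s:beam} computes the response of the fluid to a grazing beam.
Section~\ref{s:traj} describes the trajectories near the wall.
In Section~\ref{s:main} we state and prove Theorem~\ref{t:main}.

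\section{Preliminaries}
\label{s:pre}

\subsection{Notations and Weak Solutions}

We write $\|\cdot\|_p$ for the $L^p$ norm, $a^\perp=(-a_2,a_1)$, and $d$ for the
signed distance to $\prt\Omg$, positive in $\Omg$. Vector fields on $\Omg$ are
extended by zero. As usual, $H$ and $V$ are the closures in $L^2$ and $H^1$ of
the divergence-free fields in $C_c^\infty(\Omg)$, $\Pf$ is the Helmholtz
projector, and $A=-\Pf\Delta$ is the Stokes operator, with first eigenvalue
$\lambda_1$. The following notion of solution is the 2D version of the one used
in \cite{EHM}.

\begin{defn}
\label{d:weak}
Let $u_0\in H$ and let $f_0$ be as in \eqref{e:ic}. A {\em finite energy weak
solution} on $[0,T]$ is a pair $(u,f)$ with the following properties.
\begin{enumerate}
\item $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$, $0\ls f\in L^\infty$ and
 $(1+|v|^2)f\in L^\infty(0,T;L^1)$.
\item $u_t+Au+\Pf(u\cdot\nbl u)=\Pf F$ in $V'$, and $u(0)=u_0$.
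\item For each $\varphi\in C^1_c([0,T)\times\overline\Omg\times\R^2)$ which
 vanishes when $x\in\prt\Omg$ and $v\cdot n\gs0$,
\[ \int_0^T\!\!\iint f\big(\varphi_t+v\cdot\nbl_x\varphi+(u-v)\cdot\nbl_v\varphi\big)
 +\iint f_0\,\varphi(0)=0. \]
\item The energy $\mathcal E=\frac12\|u\|_2^2+\frac12\iint|v|^2f$ satisfies, for
 $s=0$ and a.e. $s>0$, and for all $t\in[s,T]$,
\[ \mathcal E(t)+\int_s^t\Big(\|\nbl u\|_2^2+\iint|v-u|^2f\Big)\ls\mathcal E(s). \]
\end{enumerate}
\end{defn}

We use two classical facts about $L^p(\Omg)$, $1<p<\infty$. The projector $\Pf$
is bounded on it \cite{FM}, and $e^{-tA}$ is a strongly continuous semigroup on
$\Pf L^p$ \cite{Giga}.

\subsection{Spectral Estimates for the Stokes Problem}

For $m\gs0$, let $P_m$ be the orthogonal projection onto the eigenfunctions of
$A$ with eigenvalues in $[4^m\lambda_1,4^{m+1}\lambda_1)$. Regularity for the
stationary Stokes problem \cite{Temam} gives
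$\|\phi\|_{H^j(\Omg)}\ls C2^{jm}\|\phi\|_2$ for $\phi\in P_mH$ and $j\ls3$. By
the Gagliardo-Nirenberg inequalities, for such $\phi$ and $2\ls p\ls\infty$,
\begin{equation}
\label{e:bern}
 \|\phi\|_p\ls C2^{m(1-2/p)}\|\phi\|_2,\qquad
 \|\nbl\phi\|_p\ls C2^{m(2-2/p)}\|\phi\|_2 .
\end{equation}
These bounds hold on $\R^2$, since $\phi$ vanishes on $\prt\Omg$. For $g\in L^1$
we define $P_mg\in P_mH$ by $(P_mg,\phi)=\int g\cdot\phi$ for all $\phi\in P_mH$.
By duality, $\|P_mg\|_2\ls C2^{m/3}\|g\|_{3/2}$. The Stokes flow starting from
rest under the force $g$ is
\[ \cS g(t):=\sum_{m\gs0}\int_0^te^{-(t-s)A}P_mg(s)\,ds. \]
The second estimate below is the form in which we use the method of \cite{Ju}.

\begin{lemm}
\label{l:block}
Let $T\ls1$ and $g\in L^\infty(0,T;L^{3/2})$. Then $\cS g$ is continuous on
$[0,T]\times\R^2$, and
\begin{equation}
\label{e:sup}
 \|P_m\cS g(t)\|_2\ls C\min\{t,4^{-m}\}\sup_{s\ls t}\|P_mg(s)\|_2,
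\end{equation}
\begin{equation}
\label{e:L1}
 \int_0^t\|\cS g\|_\infty\,ds\ls
 C\sum_{m\gs0}2^m\min\{t,4^{-m}\}\int_0^t\|P_mg\|_2\,ds .
\end{equation}
\end{lemm}

\begin{prf}
We have
\[ \|P_m\cS g(t)\|_2\ls\int_0^te^{-\lambda_14^m(t-s)}\|P_mg(s)\|_2\,ds, \]
and the integral of the kernel over $(0,t)$ is at most $C\min\{t,4^{-m}\}$. This
gives \eqref{e:sup}, and with \eqref{e:bern} the series converges uniformly. For
\eqref{e:L1}, integrate the same inequality in time, apply \eqref{e:bern} with
$p=\infty$, and sum over $m$.
\end{prf}

The sums which occur will be evaluated by
\begin{equation}
\label{e:sum}
 \sum_{m\gs0}2^{\alpha m}\min\{t,4^{-m}\}\ls C_\alpha t^{1-\alpha/2},
 \qquad 0<\alpha<2,\quad 0<t\ls1.
\end{equation}
We also set $\osc_h\phi(x)=\sup_{|x'-x|\ls h}|\phi(x')-\phi(x)|$. Raising
Morrey's inequality on $B(x,h)$ to the power $q$ and integrating in $x$ gives
\begin{equation}
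\label{e:osc}
 \|\osc_h\phi\|_q\ls C_q\,h\|\nbl\phi\|_q,\qquad 2<q<\infty .
\end{equation}

Our fluid velocities will be taken from the set
\[ \cU:=\big\{\cS g\ \big|\ \|g\|_{L^\infty(0,T;H)}\ls1\big\}. \]

\begin{lemm}
\label{l:U}
The set $\cU$ is convex and compact in $C([0,T]\times\overline\Omg)$. For
$u\in\cU$ and $0<h\ls\frac12$,
\begin{equation}
\label{e:U}
 \|u(t)\|_2\ls t,\qquad \|u(t)\|_\infty+\|\nbl u(t)\|_2\ls Ct^{1/2},
\end{equation}
\begin{equation}
\label{e:mod}
 |u(t,x)-u(t,x')|\ls C\big(|x-x'|+h\big)\log(1/h).
\end{equation}
\end{lemm}

\begin{prf}
The first bound holds because $e^{-tA}$ is a contraction on $H$. The second
follows from \eqref{e:bern}, \eqref{e:sup} and \eqref{e:sum}. Also,
$\|\nbl P_mu\|_\infty\ls C$ and $\|P_mu\|_\infty\ls C2^{-m}$. Using the former for
$2^{-m}\gs h$ and the latter for $2^{-m}<h$ gives \eqref{e:mod}. Each $P_mu$ is
uniformly Lipschitz in $t$ with values in a finite dimensional space, and the
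tails of the series are uniformly small. So $\cU$ is precompact. It is closed by
weak-$*$ compactness of the forces $g$.
\end{prf}

\subsection{Characteristics}
\label{ss:char}

Let $u\in\cU$, and put $u=0$ for $t>T$. By \eqref{e:mod} and Osgood's criterion,
for each $z=(x,v)$ the problem
\[ \ddot X+\dot X=u(t,X),\qquad (X,\dot X)(0)=z \]
has a unique solution $X_u(t,z)$. It depends continuously on $z$ and $u$. The map
$z\mapsto(X_u,\dot X_u)(t)$ is a homeomorphism which multiplies Lebesgue measure
by $e^{-2t}$, as one sees by mollifying $u$. With $\tau(t):=1-e^{-t}$, we get from
\eqref{e:U} that
\begin{equation}
\label{e:free}
 |X_u(t)-x-\tau(t)v|\ls Ct^{5/2},\qquad|\dot X_u(t)-e^{-t}v|\ls Ct^{3/2}.
\end{equation}
Let $t_u(z)$ be the first time at which $X_u\notin\Omg$. Given $f_0$, define $f$ by
\begin{equation}
\label{e:rep}
 f(t,X_u(t,z),\dot X_u(t,z))=e^{2t}f_0(z)\,{\bf 1}_{\{t<t_u(z)\}}.
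\end{equation}
Then $\iint f(t)\varphi=\int_{\{t<t_u\}}f_0\,\varphi(X_u,\dot X_u)\,dz$. Since
$\dot X_u\cdot n\gs0$ at time $t_u$, differentiating $\varphi(t,X_u,\dot X_u)$
shows that $f$ satisfies item 3 of Definition~\ref{d:weak}.

\section{Response of the Fluid to a Grazing Beam}
\label{s:beam}

From now on $\Omg$ is not convex, and $\gm\gs16$ is a fixed integer.

\subsection{The Beam}

A connected smooth domain whose boundary has non-negative curvature is convex.
Hence $\prt\Omg$ contains a strictly concave arc. After a rotation, it has a
parametrization $y(\tht)$, with $|\tht|$ small, such that
\[ y'=\omega/\kappa,\quad \kappa(\tht)>0,\qquad
 \omega(\tht)=(\cos\tht,-\sin\tht),\qquad \nu(\tht):=\omega^\perp=\nbl d(y). \]
Then $d(y+\sg\omega)=\frac12\kappa\sg^2+O(|\sg|^3)$. For $\sg>0$, the map
$(\tht,\sg)\mapsto y+\sg\omega$ is one-to-one, with Jacobian $\sg$.

Apply Sard's theorem to the function $\tht$ on the preimage of $\prt\Omg$ under
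this map. It shows that for a.e. $\tht$ the ray $\{y+\sg\omega,\ \sg>0\}$ meets
$\prt\Omg$ only transversally. We may assume that $\tht=0$ is such a value. Let
$\Lambda(\tht)$ be the first $\sg>0$ for which $y+\sg\omega\in\prt\Omg$. For small
$|\tht|$ it is a smooth function, and there are $c>0$ and
$\sg_0\in(0,\min\Lambda)$ such that
\begin{equation}
\label{e:geo}
\begin{split}
 d(y+\sg\omega)&\gs c\min\{\sg^2,\Lambda-\sg\}\quad\text{for }-\sg_0\ls\sg\ls\Lambda,\\
 \omega\cdot\nbl d(y+\sg\omega)&\ls-c\quad\text{for }|\sg-\Lambda|\ls\sg_0,\\
 \nbl^2d\,(\omega,\omega)&\gs c\quad\text{in }B(y(0),2\sg_0).
\end{split}
\end{equation}

Let $L\ls\sg_0/2$ and $\eta$ be small positive numbers. Define
\[ a(\sg):=\int_L^{2L}(\ell+\sg)^{2-\gm}\,d\ell, \]
and define a vector field $\Phi$ by
\begin{equation}
\label{e:Phi}
 \int\Phi\cdot\phi\,dx=\int_0^\eta\!\!\int_0^{\Lambda(\tht)}
 a(\sg)\,\omega\cdot\phi(y+\sg\omega)\,d\sg\,d\tht .
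\end{equation}
It will be the profile of the force exerted by the particles which have passed
the arc. On the region swept by the rays, $|\Phi|=a(\sg)/\sg$. Therefore
$\Phi\in L^p$ for all $p<2$.

We need the component of the flow normal to the {\em incoming} segments
$\{y-\sg\omega,\ 0\ls\sg\ls\ell\}$, where $\tht\in[0,\eta]$ and $\ell\in[L,2L]$.
Each $\phi\in\Pf L^{3/2}$ can be written as $\nbl^\perp\psi$ with
$\psi\in W^{1,3/2}_{\rm loc}(\R^2)$. For a Lipschitz function $g$ with
$g(0)=g(\ell)=0$, set
\[ \cL(g,\phi):=\int_0^\ell g'(\sg)\,\psi(y-\sg\omega)\,d\sg . \]
By the trace theorem, uniformly in $\tht$ and $\ell$,
\begin{equation}
\label{e:trace}
 |\cL(g,\phi)|\ls C\|g'\|_\infty\|\phi\|_{3/2}.
\end{equation}
Note that $\nu\cdot\phi=\omega\cdot\nbl\psi$. So if $\phi$ is continuous, then
\begin{equation}
\label{e:line}
 \cL(g,\phi)=\int_0^\ell g(\sg)\,\nu\cdot\phi(y-\sg\omega)\,d\sg .
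\end{equation}

\subsection{Sign of the Response}

\begin{prop}
\label{p:sign}
Let $g_\ell(\sg)=\sg(\ell-\sg)^{\gm-2}$ and $Q(\tht,\ell)=\cL(g_\ell,\Pf\Phi)$.
One can choose $L$ and $\eta$ so that $\inf Q>0$ on $[0,\eta]\times[L,2L]$.
\end{prop}

\begin{prf}
In this proof, $C$ and $c$ do not depend on $L$ or $\eta$.

{\bf Step 1}. A formula for the stream function.

Let $G$ be the Dirichlet Green function of $-\Delta$ in $\Omg$. Let $\beta_j$ be
the harmonic measures of the components of $\prt\Omg$, if any, which do not
contain the arc. The stream function $\psi$ of $\Pf\Phi$ is constant on each
component of $\prt\Omg$, and $\Delta\psi={\rm curl}\,\Phi$. We normalize it to
vanish on the arc. Then
\[ \psi(x)=\int_\Omg\nbl^\perp_{x'}G(x,x')\cdot\Phi(x')\,dx'+\sum_jc_j\beta_j(x). \]
The field $\nbl^\perp\beta_i$ is divergence-free and tangent to $\prt\Omg$, so
\[ \sum_jc_j\int_\Omg\nbl\beta_j\cdot\nbl\beta_i=\int_\Omg\nbl\psi\cdot\nbl\beta_i
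 =\int_\Omg\Phi\cdot\nbl^\perp\beta_i . \]
Hence $|c_j|\ls C\|\Phi\|_1\ls C\eta L^{4-\gm}$. On the incoming segments we have
$\beta_j\ls Cd\ls CL^2$. On these segments, therefore,
\begin{equation}
\label{e:psi}
 \psi=-\int_0^\eta\Psi_{\tht'}\,d\tht'+O(\eta L^{6-\gm}),
\end{equation}
where
\[ \Psi_{\tht'}(x):=\int_0^{\Lambda(\tht')}a(\sg')\,\nu(\tht')\cdot
 \nbl_{x'}G\big(x,y(\tht')+\sg'\omega(\tht')\big)\,d\sg'. \]

We claim that $|\Psi_{\tht'}|\ls a(0)$ off the segment of integration. Indeed, the
integral of $\nu\cdot\nbl_{x'}G(x,\cdot)$ over a segment normal to $\nu$ is a
difference of two terms. One is $1/(2\pi)$ times the signed angle under which the
segment is seen from $x$. The other is the harmonic extension of the boundary
values of the first. Each is at most $\frac12$ in absolute value. Since $a$ is
decreasing, $a{\bf 1}_{[0,\Lambda]}$ is a superposition of indicator functions of
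intervals with total weight $a(0)$, and the claim follows. By dominated
convergence, $\int_0^\eta\Psi_{\tht'}d\tht'$ is continuous in $\Omg$. So the trace
of $\psi$ is given by its pointwise values.

{\bf Step 2}. The single line $\tht=\tht'=0$, for small $L$.

Take a smooth simply connected $\Omg'\subset\Omg$ which coincides with $\Omg$ near
$y(0)$. Let $\zeta$ map $\Omg'$ conformally onto the upper half-plane, with
$\zeta=0$ and derivative $1$ at $y(0)$. This map is smooth up to the boundary near
$y(0)$ \cite{Pom}. The Green function of $\Omg'$ is
\[ G'(x,x')=\frac1{4\pi}\log\Big(1+
 \frac{4\,{\rm Im}\,\zeta(x)\,{\rm Im}\,\zeta(x')}{|\zeta(x)-\zeta(x')|^2}\Big). \]
Near $(y(0),y(0))$, the function $G-G'$ is bounded, is harmonic in each variable,
and vanishes if either variable is on the arc. Hence
$|\nbl_{x'}(G-G')|\ls Cd(x)$ there.

Now let $x=y(0)-\sg\omega(0)$ and $x'=y(0)+\sg'\omega(0)$. As $\sg,\sg'\to0$, both
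$d(x)$ and $d(x')$ are $o(|x-x'|)$. Differentiating $G'$, we find
\[ \nu(0)\cdot\nbl_{x'}G(x,x')=\frac{d(x)}{\pi|x-x'|^2}(1+o(1))
 =\frac{\kappa(0)\,\sg^2}{2\pi(\sg+\sg')^2}(1+o(1)). \]
For $\sg'$ bounded away from zero, $|\nbl_{x'}G|\ls Cd(x)\ls C\sg^2$.

We have $a(Lr')=L^{3-\gm}\hat a(r')$, where $\hat a$ is positive, bounded,
integrable and independent of $L$. By dominated convergence, as $L\to0$,
\[ L^{\gm-4}\,\Psi_0\big(y(0)-Lr\omega(0)\big)\to
 \hat\Psi(r):=\frac{\kappa(0)}{2\pi}\int_0^\infty\hat a(r')\frac{r^2}{(r+r')^2}\,dr', \]
uniformly for $0<r\ls2$. The derivative $\hat\Psi'$ is bounded and {\em strictly
positive}. After an integration by parts we obtain, uniformly in $\ell\in[L,2L]$,
\begin{equation}
\label{e:pos}
\begin{split}
 -\int_0^\ell g_\ell'(\sg)\,\Psi_0\big(y(0)-\sg\omega(0)\big)\,d\sg
 &=L^3\Big(\int_0^{\ell/L}g_{\ell/L}(r)\,\hat\Psi'(r)\,dr+o(1)\Big)\\
 &\gs 3cL^3
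\end{split}
\end{equation}
for small $L$. The remainder in \eqref{e:psi} contributes $O(\eta L^5)$ to $Q$. We
fix $L$ so small that this is at most $c\eta L^3$ and \eqref{e:pos} holds.

{\bf Step 3}. Choice of $\eta$.

For each $\sg>0$, as $\eta\to0$,
\[ \sup_{\tht,\tht'\in[0,\eta]}\big|\Psi_{\tht'}(y(\tht)-\sg\omega(\tht))
 -\Psi_0(y(0)-\sg\omega(0))\big|\to0, \]
because the points considered stay away from the segments of integration. By the
bound of Step 1 the convergence also holds in $L^1(0,2L)$. Thus \eqref{e:psi} and
\eqref{e:pos} give $Q\gs c\eta L^3$ for small $\eta$.
\end{prf}

We fix such $L$ and $\eta$, and then fix $K$ with
\begin{equation}
\label{e:K}
 K\inf Q\gs4(\gm-2).
\end{equation}
In what follows, constants may depend on $\Omg,\gm,L,\eta,K$, but not on $T$. The
time $T$ is always assumed small enough in terms of these constants.

\subsection{Displacement Caused by the Beam}

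Let $W:=\cS(t^{\gm-3}\Phi)$. Since $\|P_m\Phi\|_2\ls C2^{m/3}$, the estimates
\eqref{e:bern}, \eqref{e:sup} and \eqref{e:sum} give
\begin{equation}
\label{e:W}
 \|W(t)\|_4\ls Ct^{\gm-\frac{29}{12}},\quad
 \|W(t)\|_\infty\ls Ct^{\gm-\frac83},\quad
 \|W(t)\|_{C^{1/2}}\ls Ct^{\gm-\frac{35}{12}}.
\end{equation}
For $\tht\in[0,\eta]$, $\ell\in[L,2L]$ and large $R$, consider the free trajectory
\[ X^*(t):=y+\sg(t)\omega,\qquad\sg(t):=R\tau(t)-\ell . \]
It touches the arc at the time $t^*\approx1/R$ defined by $\sg(t^*)=0$.

\begin{prop}
\label{p:disp}
As $R\to\infty$, uniformly in $\tht$ and $\ell$,
\[ \int_0^{t^*}(1-e^{s-t^*})\,\nu\cdot W(s,X^*(s))\,ds
 =R^{-\gm}\Big(\frac{Q(\tht,\ell)}{\gm-2}+o(1)\Big). \]
\end{prop}

\begin{prf}
Let $Y(s)=e^{2s}W(s)$. Change the variable to $r=\ell-R\tau(s)\in[0,\ell]$, with
inverse $s=s(r)$. Then $1-e^{s-t^*}=e^sr/R$ and $|ds|=e^s\,dr/R$. So the integral is
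\[ I=R^{-2}\int_0^\ell r\,\nu\cdot Y\big(s(r),y-r\omega\big)\,dr . \]
We have $W(t)=\int_0^t(t-s)^{\gm-3}e^{-sA}\Pf\Phi\,ds$. Hence $W'$ and $W''$ are
multiples of $\cS(t^{\gm-4}\Phi)$ and $\cS(t^{\gm-5}\Phi)$, and are continuous by
Lemma~\ref{l:block}. By strong continuity of the semigroup,
\begin{equation}
\label{e:Y}
 Y''(t)=(\gm-3)\,t^{\gm-4}\big(\Pf\Phi+o(1)\big)\quad\text{in }L^{3/2},
 \quad\text{as }t\to0 .
\end{equation}
Write $Y(s)=\int_0^s(s-t)Y''(t)\,dt$ and put $k_t(r)=r\,(s(r)-t)_+$. This function
vanishes at $r=0$ and $r=\ell$, and $\|k_t'\|_\infty\ls C/R$ for $0\ls t\ls t^*$.
By \eqref{e:line}, and then \eqref{e:trace} and \eqref{e:Y},
\[ I=R^{-2}\int_0^{t^*}\cL\big(k_t,Y''(t)\big)\,dt
 =\frac{R^{-2}}{\gm-2}\,\cL\big(r\,s(r)^{\gm-2},\Pf\Phi\big)+o(R^{-\gm}). \]
Finally $R\,s(r)\to\ell-r$ in $C^1$, and we apply \eqref{e:trace} once more.
\end{prf}

\section{Trajectories near the Grazing Set}
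\label{s:traj}

We use the following coordinates for $z=(x,v)$:
\[ x=y(\tht)-\ell\,\omega(\tht)+b\,\nu(\tht),\qquad v=R\,\omega(\tht),\qquad
 dz=R\,dR\,d\tht\,d\ell\,db . \]
All the particles will start from the set
\[ \cB:=\big\{\tht\in[0,\eta],\ \ \ell\in[L,2L],\ \ R\gs\ell/\tau(T),\ \
 |b|\ls R^{-9/4}\big\}. \]
On $\cB$ we have $t^*\ls T$ and $R\gs L/T$. In particular $R$ is large.

Let $z\in\cB$ and $u\in\cU$. As long as $\sg(t)\ls\Lambda+\sg_0$, we have
$t\ls C/R$, and \eqref{e:free} gives
\begin{equation}
\label{e:close}
 |X_u(t,z)-X^*(t)|\ls|b|+CR^{-5/2}\ls2R^{-9/4}.
\end{equation}
The fate of the particle is decided by the sign of
\[ M_u(z):=\min\big\{d(X_u(t,z))\ \big|\ |\sg(t)|\ls L/2\big\}, \]
which is continuous in $z$ and $u$.

\begin{lemm}
\label{l:fate}
If $M_u(z)<0$, then $|\sg(t_u)|\ls CR^{-9/8}$. If $M_u(z)>0$, then
$|\sg(t_u)-\Lambda|\ls CR^{-9/4}$. In both cases $u'\mapsto t_{u'}(z)$ is
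continuous on $\cU$ at $u$.
\end{lemm}

\begin{prf}
By \eqref{e:geo} and \eqref{e:close}, $d(X_u)$ is positive up to
$\sg=\Lambda-CR^{-9/4}$, except possibly where $|\sg|\ls CR^{-9/8}$. It is negative
at $\sg=\Lambda+CR^{-9/4}$. This locates $t_u$.

Near $\sg=\Lambda$, the time derivative of $d(X_u)$ is at most $-cR/2$. For
$|\sg|\ls L/2$, its second derivative is
\[ \nbl^2d\,(\dot X_u,\dot X_u)+\nbl d\cdot(u-\dot X_u)\gs cR^2/2-CR>0 . \]
So in both cases the first contact with $\prt\Omg$ is a transversal crossing. Its
time is therefore stable under uniform perturbations of the trajectory.
\end{prf}

\begin{lemm}
\label{l:comp}
Let $u,\tilde u\in\cU$, and let $z,\tilde z\in\cB$ have the same $\tht,\ell,R$. Put
$\xi(t)=X_{\tilde u}(t,\tilde z)-X_u(t,z)$. Then
\[ \big|M_{\tilde u}(\tilde z)-M_u(z)-\nu\cdot\xi(t^*)\big|\ls
 CR^{-9/8}\sup_{\sg(t)\ls L/2}\big(|\xi|+R^{-1}|\dot\xi|\big). \]
\end{lemm}

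\begin{prf}
By \eqref{e:geo} and \eqref{e:close}, both minima are attained at times when
$|\sg(t)|\ls CR^{-9/8}$. At such times $|t-t^*|\ls CR^{-17/8}$, and
$\nbl d=\nu+O(R^{-9/8})$ on the segment joining the two particles. Hence
$d(X_{\tilde u})-d(X_u)$ differs from $\nu\cdot\xi(t^*)$ by at most the stated
amount at all these times. The same is then true of the difference of the minima.
\end{prf}

Fix $\chi\in C_c^\infty((-2,-1))$ with $\chi\gs0$ and $\int\chi=1$. For $u\in\cU$,
define
\begin{equation}
\label{e:f0}
 f_0[u](z):=K\,\chi\big(R^\gm M_u(z)\big)\,{\bf 1}_{\cB}(z).
\end{equation}
This datum consists of particles which, in the flow $u$, hit the arc by a margin
between $R^{-\gm}$ and $2R^{-\gm}$.

\begin{lemm}
\label{l:layer}
Let $u\in\cU$ and $f_0=f_0[u]$. For $\tht,\ell,R$ as in the definition of $\cB$,
\begin{equation}
\label{e:mass}
 \int f_0\,db=KR^{-\gm}\big(1+O(R^{-9/8})\big).
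\end{equation}
Moreover, for $\tilde u\in\cU$ and $t\ls T$, the image of the measure $Rf_0\,dz$
under $X_{\tilde u}(t,\cdot)$ has a density $\mu$ with
\begin{equation}
\label{e:mu}
 \|\mu\|_p\ls CT,\qquad1\ls p\ls4 .
\end{equation}
\end{lemm}

\begin{prf}
Fix $\tht,\ell,R$ and regard $M_u$ as a function of $b$. Comparing $X_u$ with
$X^*$ in Lemma~\ref{l:comp} gives $M_u(b)=b+O(R^{-5/2})$. So $M_u(b_0)=0$ for some
$b_0=O(R^{-5/2})$.

Let $\xi$ be the difference of the trajectories with parameters $b_0+h$ and $b_0$.
Then $\xi(0)=h\nu$ and $\dot\xi(0)=0$. We apply \eqref{e:mod} at the scale
$R^{-\gm}$. On a time interval of length $C/R$ this gives
\[ \sup|\dot\xi|\ls CR^{-1}\log R\,\big(\sup|\xi|+R^{-\gm}\big),\qquad
 \sup|\xi-h\nu|\ls CR^{-1}\sup|\dot\xi| . \]
Therefore
\[ \sup\big(|\xi-h\nu|+R^{-1}|\dot\xi|\big)\ls CR^{-2}\log R\,\big(|h|+R^{-\gm}\big), \]
and Lemma~\ref{l:comp} yields
\[ M_u(b_0+h)=h+O\big(R^{-9/8}(|h|+R^{-\gm})\big). \]
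In particular $|h|\ls3R^{-\gm}$ on the support of $f_0$. Since $\chi$ is Lipschitz,
\eqref{e:mass} follows.

Consider the part of $\mu$ which comes from speeds in $[R,2R]$. By \eqref{e:mass},
its $L^1$ norm is at most $CR^{3-\gm}$. Its $L^\infty$ norm is at most $CR^3$,
because the transported distribution is bounded and supported in $|v|\ls3R$. So its
$L^p$ norm is at most $CR^{3-\gm/p}\ls C/R$. Summing over dyadic $R\gs L/T$ gives
\eqref{e:mu}.
\end{prf}

\section{Non-uniqueness in the Energy Class}
\label{s:main}

We can now state and prove the main result.

\begin{thrm}
\label{t:main}
Suppose that $\Omg\subset\R^2$ is a smooth bounded domain which is not convex, and
let $k\gs2$. There is a constant $K_*=K_*(\Omg,k)$ with the following property. For
each $\varepsilon>0$ there exist $T>0$ and $f_0$ with
\[ 0\ls f_0\ls K_*,\qquad\iint(1+|v|)^kf_0\,dx\,dv\ls\varepsilon, \]
such that \eqref{e:u}-\eqref{e:ic} has two finite energy weak solutions
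$(u_1,f_1)$ and $(u_2,f_2)$ on $[0,T]$ with the initial datum $(0,f_0)$. They
satisfy
\[ \iint f_1(t)\,dx\,dv<\iint f_2(t)\,dx\,dv,\qquad\forall t\in(0,T], \]
and $u_1$, $u_2$ do not coincide on any interval $(0,t)$. Moreover,
$u_i\in C([0,T];V)\cap L^2(0,T;D(A))$, each $u_i$ is bounded and log-Lipschitz in
$x$ uniformly in $t$, and $f_i$ is given by \eqref{e:rep} with $u=u_i$.
\end{thrm}

\begin{prf}
Take an integer $\gm\gs\max\{16,k+3\}$, and $L,\eta,K$ as in
Section~\ref{s:beam}. We obtain $u_1$, $u_2$ and $f_0$ simultaneously from
Schauder's fixed point theorem.

{\bf Step 1}. The set and the map.

Let $\cK$ be the set of pairs $(u_1,u_2)\in\cU\times\cU$ such that $w:=u_2-u_1$
satisfies
\begin{equation}
\label{e:set}
 \int_0^t\|w-KW\|_\infty\,ds\ls t^{\gm-\frac{23}{24}},\qquad\forall t\in[0,T].
\end{equation}
By Lemma~\ref{l:U}, $\cK$ is convex and compact for uniform convergence. To see
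that it is not empty, put
\[ g(s)=Ks^{\gm-3}\sum_{2^m\ls s^{-\gm}}P_m\Phi . \]
Then $\|g(s)\|_2\ls Cs^{2\gm/3-3}\ls1$. By \eqref{e:L1},
$\int_0^t\|\cS g-KW\|_\infty\,ds\ls Ct^{5\gm/3-2}$. So $(0,\cS g)\in\cK$.

Given $(u_1,u_2)\in\cK$, set $f_0=f_0[u_1]$. Write $X_i$, $t_i$, $M_i$ for
$X_{u_i}$, $t_{u_i}$, $M_{u_i}$. Define $f_i$ by \eqref{e:rep} with $u=u_i$ and with
{\em the same} datum $f_0$. Its force $F_i=\int(v-u_i)f_i\,dv$ is given by
\begin{equation}
\label{e:Fi}
 \int F_i(s)\cdot\phi\,dx=\int_{\{s<t_i\}}f_0\,
 \big(\dot X_i-u_i(s,X_i)\big)\cdot\phi(X_i)\,dz .
\end{equation}
We define the map by
\[ \mathcal T(u_1,u_2)=(\tilde u_1,\tilde u_2),\qquad
 \tilde u_i:=\cS(F_i-u_i\cdot\nbl u_i). \]
Since $|\dot X_i-u_i|\ls CR$, the bounds \eqref{e:mu} and \eqref{e:U} give
\begin{equation}
\label{e:small}
 \|F_i-u_i\cdot\nbl u_i\|_2\ls CT\ls1 .
\end{equation}
Thus $\tilde u_i\in\cU$.

{\bf Step 2}. Every particle hits the arc in the flow $u_1$ and misses it in the
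flow $u_2$.

By \eqref{e:W} and \eqref{e:set},
\begin{equation}
\label{e:w}
 \int_0^t\|w\|_\infty\,ds\ls Ct^{\gm-\frac53},\qquad
 \int_0^t\|w\|_4\,ds\ls Ct^{\gm-\frac{17}{12}} .
\end{equation}
These bounds remain true for $t>T$, where $w=0$. The difference $\xi=X_2-X_1$
solves
\[ \ddot\xi+\dot\xi=w(s,X_2)+u_1(s,X_2)-u_1(s,X_1),\qquad\xi(0)=\dot\xi(0)=0 . \]
Let $t\ls CT$. By \eqref{e:mod} with $h=t^\gm$,
\[ \sup_{[0,t]}|\dot\xi|\ls Ct^{\gm-\frac53}
 +Ct\log(1/t)\Big(t\sup_{[0,t]}|\dot\xi|+t^\gm\Big). \]
Hence
\begin{equation}
\label{e:xi}
 \sup_{[0,t]}|\dot\xi|\ls Ct^{\gm-\frac53},\qquad
 \sup_{[0,t]}|\xi|\ls Ct^{\gm-\frac23}.
\end{equation}

Now let $z\in\cB$, so that $t^*\ls T$ and $t^*\approx1/R$. We have
\[ \xi(t^*)=\int_0^{t^*}(1-e^{s-t^*})
 \big[w(s,X_2)+u_1(s,X_2)-u_1(s,X_1)\big]\,ds . \]
We replace the bracket by $KW(s,X^*)$. This makes three errors:
\begin{itemize}
\item replacing $w$ by $KW$ costs $O(R^{-\gm-1/24})$, by \eqref{e:set};
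\item replacing $W(s,X_2)$ by $W(s,X^*)$ costs $O(R^{-\gm-5/24})$, by
 \eqref{e:close} and the $C^{1/2}$ bound in \eqref{e:W};
\item dropping the terms in $u_1$ costs $O(R^{-\gm-1})$, by \eqref{e:mod} and
 \eqref{e:xi}.
\end{itemize}
By \eqref{e:xi}, the error term in Lemma~\ref{l:comp} is $O(R^{-\gm-11/24})$.
Proposition~\ref{p:disp} and \eqref{e:K} now give
\[ M_2-M_1=R^{-\gm}\Big(\frac{KQ}{\gm-2}+o(1)\Big)\gs3R^{-\gm}. \]
Where $f_0>0$, we have $-2R^{-\gm}<M_1<-R^{-\gm}$, and so $M_1<0<M_2$. By
Lemma~\ref{l:fate},
\begin{equation}
\label{e:times}
 |\sg(t_1)|\ls CR^{-9/8},\qquad|\sg(t_2)-\Lambda|\ls CR^{-9/4}
 \qquad\text{on }\{f_0>0\}.
\end{equation}
In particular $t_1<t_2$ on this set.

{\bf Step 3}. Estimates for the spectral blocks of the force.

We have $\tilde u_2-\tilde u_1-KW=\cS E$, where
\[ E(s)=F_2-F_1-\big(u_2\cdot\nbl w+w\cdot\nbl u_1\big)-Ks^{\gm-3}\Phi . \]
Fix $t\in(0,T]$, and let $N$ be the largest integer with $2^N\ls t^{-\gm}$. We claim
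that, for $m\ls N$ and $s\ls t$,
\begin{equation}
\label{e:E}
 \|P_mE(s)\|_2\ls C2^m\big(t\|w(s)\|_\infty+t^{\gm-\frac{15}8}\big)
 +C\|w(s)\|_4+C2^{m/3}t^{\gm-2}.
\end{equation}
Let $\phi\in P_mH$ with $\|\phi\|_2=1$. Define $q>2$ by $1-2/q=1/\gm$, and let
$q'<2$ be its conjugate exponent. Since $2^{m/\gm}\ls1/t$, \eqref{e:bern} and
\eqref{e:osc} give
\begin{equation}
\label{e:test}
 \|\phi\|_\infty+\|\nbl\phi\|_2\ls C2^m,\qquad\|\osc_h\phi\|_q\ls C2^mh/t .
\end{equation}
We test $E$ against $\phi$. In \eqref{e:Fi} we separate the sets $\{s<t_1\}$ and
$\{t_1\ls s<t_2\}$.

{\em (a) The convection terms.} After an integration by parts, \eqref{e:U} bounds
their contribution by
\[ (\|u_1\|_2+\|u_2\|_2)\|w\|_\infty\|\nbl\phi\|_2\ls C2^mt\|w(s)\|_\infty . \]

{\em (b) The particles present in both flows.} On $\{s<t_1\}$, the difference of the
two integrands in \eqref{e:Fi} is $f_0$ times
\[ \big(\dot X_2-u_2(X_2)\big)\cdot\big(\phi(X_2)-\phi(X_1)\big)
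 +\big[\dot\xi-u_2(X_2)+u_2(X_1)\big]\cdot\phi(X_1)-w(X_1)\cdot\phi(X_1). \]
Let $\mu$ be the density in \eqref{e:mu} for the flow $u_1$ at time $s$. By
\eqref{e:xi} and \eqref{e:test} with $h=Ct^{\gm-2/3}$, the first term contributes at
most
\[ C\|\mu\|_{q'}\|\osc_h\phi\|_q\ls C2^mt^{\gm-\frac53}. \]
By \eqref{e:xi} and \eqref{e:mod}, the square bracket is $O(t^{\gm-5/3})$. So the
second term contributes at most $Ct^{\gm-5/3}\|\mu\|_2$. The third contributes at
most $\|\mu\|_4\|w(s)\|_4$. All three are bounded by the right side of \eqref{e:E}.

{\em (c) The particles present only in the second flow.} Their contribution is
\[ J=\int_{\{t_1\ls s<t_2\}}f_0\,\big(\dot X_2-u_2(X_2)\big)\cdot\phi(X_2)\,dz . \]
Let $\Sigma=\{z\in\cB\ |\ 0<\sg(s)<\Lambda\}$. By \eqref{e:times}, $R\approx1/s$ both
on $\Sigma$ and on the part of the domain of integration where $f_0>0$. Use
$\sg=R\tau(s)-\ell$ as a variable in place of $R$. By \eqref{e:mass}, the measure
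$Rf_0\,dz$, integrated in $b$, becomes
\begin{equation}
\label{e:meas}
 K\,\tau(s)^{\gm-3}(\ell+\sg)^{2-\gm}\big(1+O(s^{9/8})\big)\,d\sg\,d\tht\,d\ell .
\end{equation}
The restriction $R\gs\ell/\tau(T)$ holds automatically when $\sg>0$. We make four
replacements in $J$.
\begin{enumerate}
\item Replace the domain by $\Sigma$. By \eqref{e:times}, this concerns only two
 intervals of $\sg$ of length $O(s^{9/8})$. The error is at most
 $Cs^{\gm-3+9/8}\|\phi\|_\infty$.
\item Replace $\dot X_2-u_2(X_2)$ by $e^{-s}R\omega$. By \eqref{e:free} and
 \eqref{e:U}, these differ by $O(s^{1/2})=O(Rs^{3/2})$. The error is at most
 $Cs^{\gm-3+3/2}\|\phi\|_\infty$.
\item Replace $\phi(X_2)$ by $\phi(X^*)$. By \eqref{e:meas}, the image of
 ${\bf 1}_\Sigma Rf_0\,dz$ under $X^*(s)$ has density at most $Cs^{\gm-3}|\Phi|$. By
 \eqref{e:close} and \eqref{e:test} with $h=Ct^{9/4}$, the error is at most
 $Cs^{\gm-3}\|\Phi\|_{q'}\,2^mt^{5/4}$.
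\item The integrand now depends on $b$ only through $f_0$. Drop the term
 $O(s^{9/8})$ in \eqref{e:meas}. The error is at most
 $Cs^{\gm-3+9/8}\|\phi\|_\infty$.
\end{enumerate}
Comparing what remains with \eqref{e:Phi}, we obtain
\[ \Big|J-Ke^{-s}\tau(s)^{\gm-3}\int\Phi\cdot\phi\,dx\Big|\ls C2^mt^{\gm-\frac{15}8}. \]
Finally, $|e^{-s}\tau(s)^{\gm-3}-s^{\gm-3}|\ls Ct^{\gm-2}$ and
$|\int\Phi\cdot\phi|\ls C2^{m/3}$. This proves \eqref{e:E}.

{\bf Step 4}. The map $\mathcal T$ preserves $\cK$.

For $m>N$, \eqref{e:small} gives $\|P_mE(s)\|_2\ls2+C2^{m/3}t^{\gm-3}$. These blocks
contribute at most $Ct^\gm$ to the right side of \eqref{e:L1}. For $m\ls N$ we use
\eqref{e:E}, \eqref{e:w} and \eqref{e:sum}. Altogether,
\[ \int_0^t\|\cS E\|_\infty\,ds\ls
 C(N+1)\big(t^{\gm-\frac23}+t^{\gm-\frac78}\big)
 +Ct^{\frac12}\,t^{\gm-\frac{17}{12}}+Ct^{\frac13}\,t^{\gm-1}+Ct^\gm . \]
Since $N\ls C\log(1/t)$, the right side is at most $Ct^{\gm-11/12}$. For small $T$
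this is at most $t^{\gm-23/24}$. Hence $(\tilde u_1,\tilde u_2)\in\cK$.

{\bf Step 5}. The map $\mathcal T$ is continuous.

Let $(u_1^j,u_2^j)\to(u_1,u_2)$ in $\cK$. Then the trajectories converge, and
$f_0[u_1^j]\to f_0[u_1]$ pointwise and boundedly. At points where $f_0[u_1]>0$, the
absorption times converge, by Step 2 and Lemma~\ref{l:fate}.

Fix $s>0$. The set $\{t_i=s\}$ is null, because $X_i(s,z)\in\prt\Omg$ on it. By
\eqref{e:times}, only particles with $R\ls C/s$ are present at time $s$. Dominated
convergence in \eqref{e:Fi} therefore gives $P_mF_i^j(s)\to P_mF_i(s)$ for each $m$.
The blocks of $u_i^j\cdot\nbl u_i^j=\nbl\cdot(u_i^j\otimes u_i^j)$ converge as well.
By \eqref{e:small} and dominated convergence in $s$, each block of $\tilde u_i^j$
converges uniformly. The tails are uniformly small on $\cU$, so
$\tilde u_i^j\to\tilde u_i$ uniformly.

{\bf Step 6}. Conclusion.

By Schauder's theorem, $\mathcal T$ has a fixed point $(u_1,u_2)\in\cK$. Let
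$f_0=f_0[u_1]$. Then $f_0\ls K_*:=K\max\chi$. By \eqref{e:mass},
\[ \iint(1+|v|)^kf_0\ls C\int_{L/T}^\infty R^{k+1-\gm}\,dR\ls CT, \]
which is at most $\varepsilon$ for small $T$.

Each $u_i$ solves $\prt_tu_i+Au_i=\Pf(F_i-u_i\cdot\nbl u_i)$ with $u_i(0)=0$, and the
right side lies in $L^\infty(0,T;H)$. So $u_i\in C([0,T];V)\cap L^2(0,T;D(A))$.
Together with Lemma~\ref{l:U} and Section~\ref{ss:char}, this gives the stated
regularity and items 1-3 of Definition~\ref{d:weak}. For item 4, we have
\[ \frac12\frac d{dt}\|u_i\|_2^2+\|\nbl u_i\|_2^2=\iint(v-u_i)\cdot u_i\,f_i,\qquad
 \frac12\frac d{dt}|\dot X_i|^2=\dot X_i\cdot\big(u_i(t,X_i)-\dot X_i\big). \]
Integrate the second identity against $f_0{\bf 1}_{\{t<t_i\}}$ and add the first. As
absorption only removes kinetic energy, the energy inequality follows.

The difference of the two masses at time $t$ is $\int_{\{t_1\ls t<t_2\}}f_0\,dz$. By
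\eqref{e:times} and \eqref{e:meas}, it is at least $ct^{\gm-2}>0$. If $u_1$ and $u_2$
agreed on $(0,t)$, then \eqref{e:rep} would give $f_1(t)=f_2(t)$, which is impossible.
\end{prf}

\begin{rmrk}
The datum \eqref{e:f0} reaches the value $K_*$ at arbitrarily large speeds, although
only on very thin sets. It therefore violates the pointwise decay condition of
\cite{HMMM}, and $K_*$ depends on $k$. The theorem makes no claim about convex
domains, about data which decay pointwise in $v$, or about a single bounded datum
with finite moments of all orders.
\end{rmrk}

\end{document}
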